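# Which fields can be lattice-ordered?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a field admits a compatible lattice order if and only if it has characteristic zero and is formally real or transcendental over $\mathbb Q$. The order can always be taken Archimedean, because every such field has a $\mathbb Q$-basis with nonnegative structure constants. The classification extends to division rings of finite dimension over their centres, and it gives an Archimedean lattice order on Hamilton's quaternions. The complex field even has a Dedekind complete lattice order. Among real division algebras of finite dimension over their centres, only $\mathbb C$ and $\mathbb H$ cannot be lattice-ordered as real algebras. Finally, the existence of a lattice order on $\mathbb C$ is independent of ZF + DC.

## 1. Introduction

Rings and algebras have an identity $1\ne0$ and are associative unless we say otherwise. A *ring order* on $A$ is given by a cone $P=\{x:x\ge0\}$ with
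$$P+P\subseteq P,\qquad PP\subseteq P,\qquad P\cap(-P)=\{0\}.$$
It is *directed* if $P-P=A$, and a *lattice order* if any two elements have a supremum and an infimum. A lattice order is *Archimedean* if $nx\le y$ for all $n\ge1$ implies $x\le0$. It is *Dedekind complete* if every nonempty set with an upper bound has a supremum. An *$\ell$-algebra* over a totally ordered field $F$ is a lattice-ordered $F$-algebra with $F_{\ge0}P\subseteq P$. We write $\mathfrak c=2^{\aleph_0}$.

### Previous results

Birkhoff and Pierce [3] showed in 1956 that $\mathbb C$ is not an $\ell$-algebra over $\mathbb R$. They asked whether it has any lattice order as a ring. Fuchs [5, Problem 31] asked for the directed orders of $\mathbb C$ and of the quaternions.

Wilson [14] constructed non-total lattice orders on subfields of $\mathbb R$. Schwartz [9] studied Archimedean lattice-ordered fields that are algebraic over a totally ordered subfield. Schwartz and Yang [10, 11] settled the existence problem for *directed* orders: a field has one exactly when it has characteristic zero and is formally real or transcendental over $\mathbb Q$. Explicit directed orders that are not lattice orders appear in [7, 13].

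The question about $\mathbb C$ was answered positively in October 2026 in two independent papers.

- He [6] constructed a $\mathbb Q$-basis with nonnegative structure constants in the countable field $\overline{\mathbb Q(t)}$, and passed to $\mathbb C$ by an ultrapower.
- Bao and Zhang [2] lattice-ordered every field of characteristic zero that has a valuation onto $\mathbb Q$, trivial on $\mathbb Q$, with a compatible system of powers $t^r$ $(r\in\mathbb Q)$. They obtained $2^{\mathfrak c}$ cones on $\mathbb C$, counted as subsets and not up to isomorphism.

Both constructions give non-Archimedean orders on $\mathbb C$. Bao [1] has since given a further example, of Hahn type. The theorems of [2, 6] do not cover fields such as $\mathbb Q_p$, or any noncommutative ring. To our knowledge, the existence problem for general fields has remained open, as has the existence of a lattice order on $\mathbb H$ or of an Archimedean lattice order on $\mathbb C$.

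### New results

Let $F$ be a field with a directed ring order whose cone $F^+$ contains $1$. For a subset $B$ of an $F$-algebra $A$, let $F^+B$ be the set of finite linear combinations of $B$ with coefficients in $F^+$. A **positive basis** of $A$ over $F$ is an $F$-basis $B$ such that
$$1\in B\qquad\text{and}\qquad bb'\in F^+B\quad\text{for all }b,b'\in B.$$

**Theorem A.** *Let $D$ be a field, or more generally a division ring of finite dimension over its centre $Z$. The following are equivalent.*

1. *$D$ has a lattice order.*
2. *$D$ has an Archimedean lattice order with $1>0$.*
3. *$D$ has characteristic zero and a positive basis over $\mathbb Q$.*
4. *$D$ has characteristic zero, and either $Z$ is not algebraic over $\mathbb Q$ or $D$ is isomorphic to a subfield of $\mathbb R$.*

For fields, condition 4 is the condition of Schwartz and Yang. Thus **every field with a directed order has an Archimedean lattice order**.

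The main step is the following existence theorem.

**Theorem B.** *Let $F$ be a field with a directed ring order in which $1>0$. Let $K/F$ be a field extension of transcendence degree $\kappa\ge1$. Let $A$ be a $K$-algebra, not necessarily associative, with $\dim_FA\le\max(\kappa,\aleph_0)$. If $\kappa$ is uncountable or $\dim_KA<\infty$, then $A$ has a positive basis over $F$.*

**Corollary C.**

(a) *Every real algebra of dimension at most $\mathfrak c$, associative or not, has an Archimedean lattice order as a ring. This includes $\mathbb C$, $\mathbb H$, the octonions and the bounded operators on $\ell^2$.*

(b) *Every lattice-ordered field with $1>0$ and cardinality at most $\mathfrak c$ is isomorphic, with its order, to a convex subfield of $\mathbb C$ for some lattice order on $\mathbb C$.*

(c) *$\mathbb C$ has a Dedekind complete lattice order.*

(d) *Up to isomorphism, $\mathbb C$ has exactly $2^{\mathfrak c}$ Archimedean lattice orders.*

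Next we determine how far the negative result of Birkhoff and Pierce extends when the ordered field of scalars is prescribed.

**Theorem D.** *Let $F$ be a totally ordered field.*

(a) *Let $A$ be an $F$-algebra that is commutative, or more generally satisfies a polynomial identity. If $A$ is not algebraic over $F$, then $A$ can be made an $\ell$-algebra over $F$ with $1>0$.*

(b) *Suppose $F\subseteq\mathbb R$, and let $D$ be a division $F$-algebra of finite dimension over its centre $Z$. Then $D$ can be made an $\ell$-algebra over $F$ if and only if $Z$ is not algebraic over $F$ or $D$ embeds in $\mathbb R$ over $F$. For $F=\mathbb R$, the only exceptions are $\mathbb C$ and $\mathbb H$.*

For example, $\mathbb C(x)$ is an $\ell$-algebra over its usual subfield $\mathbb R$.

Bao and Zhang observe that their cones depend on choices and are not definable in the language of fields. Some strong form of choice is in fact necessary.

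**Theorem E.** *For every lattice order on $\mathbb C$ or $\mathbb H$, the map $r\mapsto 0\vee ri$ on $(0,\infty)$ is neither Lebesgue measurable nor Baire measurable. If ZF is consistent, the existence of a lattice order on $\mathbb C$, or on $\mathbb H$, is independent of ZF + DC.*

Here DC is the axiom of dependent choice, and "Baire measurable" means that preimages of open sets have the Baire property. Outside Section 6 we work in ZFC.

### Method and credit

He [6] builds a basis in finite layers indexed by $\mathbb N$. Each layer is a simplex that encloses the finitely many products of earlier basis elements falling in that layer. Our inductive step in Proposition 3.1 is his finite extension lemma, adapted to directed scalars. The countable case of Theorem B is essentially his argument.

To pass to uncountable fields, we index the layers by a well-ordered free commutative monoid. We also attach a fresh transcendental to each element that has to be spanned. Every layer then remains finite, whatever the cardinality, and no valuation or ultrapower is needed.

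Theorem D(a) uses the coordinate and lexicographic extensions that also appear in [2]. We arrange them differently, so that integer degrees suffice and no transfinite recursion is needed. The algebraic case rests on Perron–Frobenius theory.

## 2. Preliminaries

We use the following standard facts [3, 5]. A lattice-ordered abelian group is torsion-free, and in it $nx\ge0$ with $n\ge1$ implies $x\ge0$. Hence a lattice-ordered division ring has characteristic zero and is an $\ell$-algebra over $\mathbb Q$. With $x^+=x\vee0$ and $|x|=x\vee(-x)$, every lattice-ordered ring satisfies
$$|x+y|\le|x|+|y|,\qquad |xy|\le|x|\,|y|.$$

Suppose $F$ is lattice-ordered with $1>0$, and $B$ is a positive basis of $A$ over $F$. Then $F^+B$ is the cone of a lattice order on $A$, with coordinatewise lattice operations. This order is Archimedean if that of $F$ is.

If $F=\mathbb R$, the order is Dedekind complete. Indeed, the coordinatewise supremum of a nonempty set that is bounded above lies between a member of the set and an upper bound. It therefore has finite support.

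**Lemma 2.1.** *Let $K/F$ be a field extension and let $\tau\in K$ be transcendental over $F$. Let $\Lambda$ be a finite-dimensional $K$-algebra, not necessarily associative. There is a function $\delta:\Lambda\to\mathbb Q\cup\{-\infty\}$ with $\delta(0)=-\infty$, $\delta(1)=0$ and*
$$\delta(x+y)\le\max(\delta(x),\delta(y)),\qquad \delta(xy)\le\delta(x)+\delta(y),\qquad \delta(c\tau^nx)=n+\delta(x)$$
*for all $x,y\in\Lambda$, $c\in F^\times$ and $n\in\mathbb Z$.*

*Proof.* Extend $\tau$ to a transcendence basis $T$ of $K/F$. On $F(T)$, the degree in $\tau$ is the negative of a valuation. This valuation extends to the algebraic extension $K$ with rational values [4, Sections 3.1–3.2]. This defines $\delta$ on $K$.

Choose a $K$-basis $a_1=1,a_2,\dots,a_r$ of $\Lambda$. Among $1$ and the structure constants, let $c$ have the largest value of $\delta$. After replacing $a_j$ by $c^{-1}a_j$ for $j\ge2$, all structure constants have $\delta\le0$. Put $\delta(\sum c_ja_j)=\max_j\delta(c_j)$. ∎

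## 3. Positive bases

In this section $F$ has a directed ring order with $1\in F^+$, and algebras need not be associative. Then $F$ has characteristic zero. Moreover:

> For every finite $Y\subseteq F$ there is $N\in F^+\setminus\{0\}$ with $N+Y\subseteq F^+$.  (3.1)

To see this, write each $y\in Y$ as $p_y-q_y$ with $p_y,q_y\in F^+$, and take $N=1+\sum q_y$.

### 3.1 A criterion

Let $\theta\ge1$ be an ordinal. Let $M$ be the additive monoid of finitely supported functions $\theta\to\mathbb N=\{0,1,\dots\}$. Compare two such functions at the largest argument where they differ. We use three properties of $M$.

- It is well ordered, of order type $\omega^\theta$, with least element $0$.
- If $k<l$, then $k+m<l+m$.
- Each $m$ has only finitely many decompositions $m=k+l$.

A *weighted generating family* of an $F$-algebra $A$ is a family of algebra generators, each assigned a weight in $M\setminus\{0\}$, such that each weight is used only finitely often.

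A *word* is a formal bracketed product of generators. Its weight is the sum of the weights of its letters, and it has a value in $A$. The empty word has weight $0$ and value $1$.

There are only finitely many words of a given weight $m$. Indeed, their letters have weights that are coordinatewise at most $m$, and their length is at most the sum of the coordinates of $m$.

**Proposition 3.1.** *Suppose $A$ has a weighted generating family with the following property for every $m\in M$.*

> $(*)$ *If an $F$-linear combination of words of weight $\le m$ has value $0$, then the coefficients of the words of weight $m$ sum to $0$.*

*Then $A$ has a positive basis over $F$.*

*Proof.* Let $U_m$ and $U_{<m}$ be the spans of the values of the words of weight $\le m$ and $<m$, respectively. Then
$$U_0=F,\qquad U_kU_l\subseteq U_{k+l},\qquad \bigcup_mU_m=A,\qquad \dim_F U_m/U_{<m}<\infty.$$
By $(*)$, summing the coefficients of the words of weight $m$ gives a well-defined linear map $\varphi_m:U_m\to F$. It vanishes on $U_{<m}$. Since the order of $M$ is strictly compatible with addition,
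$$\varphi_{k+l}(xy)=\varphi_k(x)\varphi_l(y)\qquad(x\in U_k,\ y\in U_l).\tag{3.2}$$

Let $G$ be the multiplicative group of quotients of nonzero elements of $F^+$. By recursion on $m$ we construct finite sets $B_m\subseteq U_m$ such that:

(i) $B_{\le m}=\bigcup_{k\le m}B_k$ is a basis of $U_m$;

(ii) $\varphi_m(B_m)\subseteq G$;

(iii) $B_kB_l\subseteq F^+B_{\le m}$ whenever $k+l=m$.

Put $B_0=\{1\}$. Let $m>0$, and suppose that $B_k$ is defined for all $k<m$. Then $B_{<m}=\bigcup_{k<m}B_k$ is a basis of $U_{<m}$.

If no word has weight $m$, put $B_m=\varnothing$. Condition (iii) is then vacuous: by (ii), $B_k$ is nonempty only if some word has weight $k$.

Otherwise $\varphi_m\ne0$, so $V=U_m/U_{<m}$ has finite dimension $d\ge1$. The set
$$X=\{bb':b\in B_k,\ b'\in B_l,\ k+l=m,\ k\ne0,\ l\ne0\}$$
is already defined, and it is finite. By (3.2), $\varphi_m(X)\subseteq G$. Clearing denominators, choose $c\in F^+\setminus\{0\}$ so that $\varphi=c\varphi_m$ maps $X$ into $F^+\setminus\{0\}$.

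*Positivity modulo $U_{<m}$.* Extend $\varphi$ to a basis $\varphi,\xi_1,\dots,\xi_{d-1}$ of the dual space $V^*$. Put $\xi_d=-\sum_{j<d}\xi_j$. By (3.1), choose $N\in F^+\setminus\{0\}$ with
$$N+\xi_j(x)/\varphi(x)\in F^+\qquad(x\in X,\ 1\le j\le d).$$
Set $\psi_j=N\varphi+\xi_j$. Then
$$\psi_j(x)\in F^+\quad(x\in X),\qquad \sum_j\psi_j=dN\varphi.$$
The span of the $\psi_j$ contains $\varphi$ and every $\xi_j$, so the $\psi_j$ form a basis of $V^*$. Let $e_1,\dots,e_d\in U_m$ represent the dual basis of $V$. Then $\varphi_m(e_j)=1/(cdN)\in G$.

*Correction of the lower terms.* For $x\in X$, write
$$x=\sum_j\psi_j(x)e_j+r_x,\qquad r_x\in U_{<m}.$$
Put $\sigma_x=\sum_j\psi_j(x)=dN\varphi(x)$, which lies in $F^+\setminus\{0\}$. The vectors $r_x/\sigma_x$ involve only finitely many elements of $B_{<m}$. Applying (3.1) to each of these coordinates gives $w\in U_{<m}$ with
$$w+r_x/\sigma_x\in F^+B_{<m}\qquad(x\in X).$$
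Put $B_m=\{e_1-w,\dots,e_d-w\}$. Conditions (i) and (ii) hold. For $x\in X$,
$$x=\sum_j\psi_j(x)(e_j-w)+\sigma_x\,(w+r_x/\sigma_x)\in F^+B_{\le m}.$$
This proves (iii), since the cases $k=0$ and $l=0$ are trivial.

The union of all the $B_m$ is a positive basis of $A$. ∎

### 3.2 Proof of Theorem B

Fix a transcendence basis $T$ of $K/F$, and identify $K$ with $K1\subseteq A$.

**Case 1: $\kappa$ is uncountable.** Let $(x_\alpha)_{\alpha<\kappa}$ span $A$ over $F$, and fix a $K$-basis of $A$. We choose elements $t_\alpha\in T$ recursively.

Given $t_\beta$ for $\beta<\alpha$, let $R_\alpha$ be the unital $F$-subalgebra generated by
$$\{x_\beta:\beta\le\alpha\}\cup\{t_\beta:\beta<\alpha\}.$$
It is spanned over $F$ by at most $\max(|\alpha|,\aleph_0)<\kappa$ elements. The coordinates of its elements in the fixed $K$-basis therefore lie in an intermediate field $K_\alpha$ of transcendence degree less than $\kappa$ over $F$. Choose $t_\alpha\in T$ transcendental over $K_\alpha$. Comparing coordinates shows that
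$$\sum_jt_\alpha^{\,j}r_j=0\ \text{ with all }r_j\in R_\alpha\quad\Longrightarrow\quad\text{all }r_j=0.\tag{3.3}$$

Take $\theta=\kappa$, and let $\varepsilon_\alpha\in M$ be the indicator function of $\{\alpha\}$. For each $\alpha$ take the two generators
$$t_\alpha\qquad\text{and}\qquad t_\alpha+x_\alpha,$$
both of weight $\varepsilon_\alpha$. Call them the letters of *index* $\alpha$. They form a weighted generating family of $A$.

We prove $(*)$ by induction on the number of distinct indices in the relation. Let $\sum c_WW$ have value $0$, where all the words $W$ have weight $\le m$. We may assume that one of them has weight $m$. If no index occurs, all the words are empty and the assertion is immediate.

Otherwise let $\alpha$ be the largest index that occurs, and put $k=m(\alpha)$. The weights of all the words, including $m$, vanish above $\alpha$. So each word has at most $k$ letters of index $\alpha$.

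Let $W'$ be obtained from $W$ by deleting its letters of index $\alpha$, and suppose that there are $j$ of them. Since $t_\alpha$ is a scalar, the value of $W$ is a polynomial in $t_\alpha$ of degree at most $j$ with coefficients in $R_\alpha$. The coefficient of $t_\alpha^j$ is the value of $W'$.

Apply (3.3) to the coefficient of $t_\alpha^k$. It shows that $\sum c_WW'$, summed over the words with exactly $k$ letters of index $\alpha$, has value $0$. Each such $W'$ has weight at most $m-k\varepsilon_\alpha$, with equality exactly when $W$ has weight $m$. This relation involves fewer indices, so the induction hypothesis gives $(*)$.

**Case 2: $\kappa\le\aleph_0$ and $\dim_KA<\infty$.** Choose $t\in T$, and let $\delta$ be given by Lemma 2.1 with $\tau=t$. Let $x_1,x_2,\dots$ span $A$ over $F$. Choose positive integers $n_1<n_2<\cdots$ with $n_j>\delta(x_j)$.

Take $M=\mathbb N$. The generators are $t$, of weight $1$, and $t^{n_j}+x_j$, of weight $n_j$. By induction on length, a word of weight $n$ has value $t^n+y$ with $\delta(y)<n$.

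A combination as in $(*)$ therefore has value $ct^m+y$, where $\delta(y)<m$ and $c$ is the sum of the coefficients of weight $m$. This value can vanish only if $c=0$.

In both cases Proposition 3.1 gives a positive basis. ∎

**Remark 3.2.** The same proof applies to any $F$-subalgebra of $A$ that contains $T$. In particular, every commutative domain that contains $\mathbb Q$ and is not algebraic over $\mathbb Q$ has a positive basis over $\mathbb Q$.

### 3.3 Proof of Corollary C

(a) Apply Theorem B with $F=\mathbb Q$, $K=\mathbb R$ and $\kappa=\mathfrak c$.

(b) Let $F$ be the given field. Let $K$ be an algebraic closure of a purely transcendental extension of $F$ of transcendence degree $\mathfrak c$. Then $K$ is algebraically closed, of characteristic zero and of cardinality $\mathfrak c$. Hence $K\cong\mathbb C$ by Steinitz's theorem.

By Theorem B, $K$ has a positive basis over $F$. In the resulting lattice order, $F=F1$ is one of the coordinate summands. So it is convex and carries its original order.

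(c) Take $F=\mathbb R$ in (b), and use Section 2. This copy of $\mathbb R$ in $\mathbb C$ is not the usual one, so there is no conflict with [3].

(d) For each subfield $F\subseteq\mathbb R$, the construction in (b) gives an Archimedean lattice order on $\mathbb C$. The ordered field $F$ is recovered from this order as
$$\{x:|x|\le n\text{ for some }n\in\mathbb N\}.$$
An order-preserving isomorphism between subfields of $\mathbb R$ is the identity. So distinct subfields give non-isomorphic orders. The subsets of a transcendence basis generate $2^{\mathfrak c}$ distinct subfields of $\mathbb R$. There are at most $2^{\mathfrak c}$ cones in all. ∎

## 4. The algebraic case and the classification

### 4.1 The obstruction

For fields, obstructions of the following kind are known [9, 11]. Our proof assumes neither commutativity, nor finite dimension, nor $1>0$.

**Proposition 4.1.** *Let $F\subseteq\mathbb R$ be a subfield. Let $D$ be a division ring that is an $\ell$-algebra over $F$ and is algebraic over $F$. Then $D$ is commutative and embeds in $\mathbb R$ over $F$.*

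*Proof.* Let $X\subseteq D$ be a finite set containing $1$. We first show that $X$ lies in a subalgebra that embeds in $\mathbb R$ over $F$.

*Step 1: a norm.* Put $s=\sum_{x\in X}|x|>0$. Choose $n$ so that $s,\dots,s^n$ span all positive powers of $s$, and put $w=s+\dots+s^n$. Then $w^2\le cw$ for some $c\in F_{>0}$. So $u=w/c$ satisfies $u^2\le u$. Define
$$E=\{y\in D:|y|\le au\text{ for some }a\in F_{>0}\},\qquad \|y\|=\inf\{a\in F_{>0}:|y|\le au\}\in\mathbb R.$$
The set $E$ is a sublattice and a subalgebra containing $X$. It is a division ring, because the inverse of a nonzero algebraic element is a polynomial in that element.

The function $\|\cdot\|$ is a submultiplicative seminorm on $E$. It is monotone on positive elements, and $\|u\|=1$. Its null space is a proper ideal of $E$, hence zero.

Since $F$ is dense in $\mathbb R$, the completion $\widehat E$ is a real Banach algebra. Let $C$ be the closure in $\widehat E$ of the positive cone of $E$. It is a convex cone, closed under multiplication.

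We have $C\cap(-C)=\{0\}$. Indeed, if $y_k\to y$ and $z_k\to-y$ with $y_k,z_k\ge0$, then $\|y_k\|\le\|y_k+z_k\|\to0$. Also, $C$ contains the open unit ball about $u$. So every element of $u+C$ is interior to $C$.

*Step 2: if $0\ne y\in C$, then $uy$ is interior to $C$.* Take $y_k\ge0$ in $E$ with $y_k\to y$, and take $\epsilon\in F$ with $0<2\epsilon<\|y\|$. Choose $z=y_{k_0}$ so that $\|y_k-z\|<\epsilon$ for all $k\ge k_0$. Then $\|z\|>\epsilon$, so
$$x=(z-\epsilon u)^+$$
is a nonzero positive element of $E$.

For $k\ge k_0$ we have $y_k\ge0$ and $y_k\ge z-\epsilon u$, so $y_k\ge x$. Thus $y-x\in C$. Choose $a\in F_{>0}$ with $ux^{-1}\le au$. Multiplying on the right by $x$ gives $u\le aux$. Therefore $auy\in u+C$, which proves the claim.

*Step 3: a simple eigenvalue.* The real span $V$ of $u,u^2,\dots$ in $\widehat E$ is finite-dimensional. Left multiplication by $u$ is injective and preserves the nonzero closed pointed cone $V\cap C$. Apply Brouwer's fixed point theorem to the induced self-map of a compact convex base of this cone. We obtain $e\in C\setminus\{0\}$ and a real number $r>0$ with $ue=re$. By Step 2, $e$ is interior to $C$.

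Suppose $y\in\widehat E$ and $uy=ry$. The set
$$\{\mu\in\mathbb R:\mu e-y\in C\}$$
is closed and nonempty. It is bounded below, since otherwise $-e\in C$. Let $\lambda$ be its minimum. Then $y'=\lambda e-y$ belongs to $C$ but is not interior to $C$. Since $y'=r^{-1}uy'$, Step 2 forces $y'=0$. Thus $y\in\mathbb Re$.

*Step 4: a character.* For $x\in E$ we have $u(ex)=r(ex)$. By Step 3, $ex=\chi(x)e$ for a unique $\chi(x)\in\mathbb R$. The map $\chi:E\to\mathbb R$ is a unital homomorphism of $F$-algebras. It is injective because $E$ is a division ring.

Since $X$ was arbitrary, $D$ is commutative and admits no relation $-1=\sum c_jx_j^2$ with $c_j\in F_{>0}$. By the Artin–Schreier criterion, the order of $F$ extends to a total order of $D$. Being algebraic, $D$ embeds over $F$ in the real closure of $F$, which is a subfield of $\mathbb R$. ∎

### 4.2 Real algebraic fields

The next result is essentially Wilson's construction [14]. We prove it in the form we need.

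**Proposition 4.2.** *Every subfield of $\mathbb R$ that is algebraic over $\mathbb Q$ has a positive basis over $\mathbb Q$.*

*Proof.* Such a field is the union of a sequence of number fields increasing from $\mathbb Q$. Call a positive basis *good* if it consists of positive real numbers. The basis $\{1\}$ of $\mathbb Q$ is good. It suffices to extend a good basis $B$ of a number field $K\subset\mathbb R$ to a good basis of a larger number field $L\subset\mathbb R$. Put $P=\mathbb Q^+B$.

*Claim: for every finite $Y\subseteq K\cap(0,\infty)$, there is $q\in P\setminus\{0\}$ with $qY\subseteq P$.*

Put $s=\sum_{b\in B}b$. For $b,b'\in B$, there is a positive rational $c$ with $cs-b'/b\in P$. Hence $csb-b'\in P$. So multiplication by $s$ has a matrix with strictly positive entries in the basis $B$.

The inclusion $K\to\mathbb R$ is a strictly positive left eigenvector of this matrix, with eigenvalue $s$. By Perron's theorem there is a strictly positive vector $v$ such that, for each $y\in K$, the coordinate vector of $s^ky$ divided by the real number $s^k$ tends to $yv$. So $q=s^k$ works for large $k$. This proves the claim.

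Let $[L:K]=n+1\ge2$. Write $L\otimes_K\mathbb R=\mathbb R\times A'$, where the first projection extends the inclusion $L\subset\mathbb R$. Choose $w_1,\dots,w_n\in A'$ so that $1,w_1,\dots,w_n$ are the vertices of a simplex $\Sigma$ with $0$ in its interior.

For $0<\epsilon<1$, the simplex with vertices $1,\epsilon w_1,\dots,\epsilon w_n$ contains $0$, and hence contains $\epsilon\Sigma$. For small $\epsilon$, its interior therefore contains every $\epsilon^2w_iw_j$. Thus the elements $1$ and $c_j=(1,\epsilon w_j)$ form a basis of $\mathbb R\times A'$ in which every product $c_ic_j$ has strictly positive coordinates.

This is an open condition on $c_1,\dots,c_n$, and $L$ is dense in $L\otimes_K\mathbb R$. So we may take all $c_j$ in $L\cap(0,\infty)$. Then $1,c_1,\dots,c_n$ is a $K$-basis of $L$, and the coordinates of the products $c_ic_j$ form a finite set $Y\subseteq K\cap(0,\infty)$.

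Take $q$ from the claim. The $K$-basis $1,qc_1,\dots,qc_n$ has all its structure constants in $P$. Hence $B\cup Bqc_1\cup\dots\cup Bqc_n$ is a good basis of $L$. ∎

### 4.3 Proof of Theorem A

The implications $3\Rightarrow2\Rightarrow1$ follow from Section 2.

Assume 1. Then $D$ has characteristic zero and is an $\ell$-algebra over $\mathbb Q$. If $Z$ is algebraic over $\mathbb Q$, then so is $D$, and Proposition 4.1 embeds $D$ in $\mathbb R$. This gives 4.

Assume 4. If $Z$ has transcendence degree $\kappa\ge1$ over $\mathbb Q$, then
$$\dim_{\mathbb Q}D\le|D|=|Z|=\max(\kappa,\aleph_0),$$
and Theorem B applies with $F=\mathbb Q$ and $K=Z$. Otherwise $D$ is isomorphic to an algebraic subfield of $\mathbb R$, and Proposition 4.2 applies. This gives 3. ∎

## 5. Prescribed scalars

Let $F$ be a totally ordered field. The following construction needs no assumption on cardinalities.

**Proposition 5.1.** *Let $K/F$ be a field extension and $\Lambda$ a finite-dimensional $K$-algebra. Let $\pi:A\to\Lambda$ be a unital homomorphism of $F$-algebras. Suppose that, for some $t\in A$, the element $\tau=\pi(t)$ lies in $K$ and is transcendental over $F$. Then $A$ can be made an $\ell$-algebra over $F$ with $1>0$.*

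*Proof.* Take $\delta$ from Lemma 2.1. For $n\in\mathbb Z$, put
$$\Lambda_n=\{x\in\Lambda:\delta(x)\le n\},\qquad A_n=\pi^{-1}(\Lambda_n).$$
Let $W$ be the $F$-vector space $\Lambda_0/(F+\Lambda_{-1})$. Put
$$U_0=F,\qquad U_n=Ft^n\oplus A_{n-1}\quad(n\ge1).$$
These subspaces increase and exhaust $A$.

*The two leading terms.* For $n\ge1$, define a linear map
$$\rho_n:U_n\to F\oplus W,\qquad \rho_n(ct^n+a)=\bigl(c,[\tau^{1-n}\pi(a)]\bigr)\quad(a\in A_{n-1}).$$
Its kernel is $Ft^{n-1}\oplus A_{n-2}$. This equals $U_{n-1}$ for $n\ge2$, and $U_0\oplus A_{-1}$ for $n=1$. Its image is $F\oplus W_n$ for a subspace $W_n\subseteq W$. Since $tA_{n-1}\subseteq A_n$, we have $W_n\subseteq W_{n+1}$.

For $a\in A_{n-1}$ and $a'\in A_{m-1}$,
$$(t^n+a)(t^m+a')=t^{n+m}+t^na'+at^m+aa',\qquad aa'\in A_{n+m-2}.$$
As $\tau$ is central in $\Lambda$, it follows that
$$\rho_n(x)=(1,v),\quad\rho_m(y)=(1,v')\quad\Longrightarrow\quad\rho_{n+m}(xy)=(1,v+v').\tag{5.1}$$

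*The order.* Choose bases $J_1\subseteq J_2\subseteq\cdots$ of $W_1\subseteq W_2\subseteq\cdots$. For $w\in J_n$, choose $b_{n,w}\in U_n$ with
$$\rho_n(b_{n,w})=(1,n^2w).$$
Let $S_n$ consist of these elements. In $S_1$, include also the elements $t+z$, where $z$ runs through a basis of $A_{-1}$. These satisfy $\rho_1(t+z)=(1,0)$. For every $n\ge1$ we then have
$$U_n=(Ft^n\oplus U_{n-1})\oplus\bigoplus_{b\in S_n}Fb.$$

Start with the given order on $U_0=F$. Recursively, for $y\in U_{n-1}$, declare $ct^n+y+\sum_{b\in S_n}c_bb$ to be nonnegative when both of the following hold:

- every $c_b\ge0$;
- either $c>0$, or $c=0$ and $y\ge0$.

The lexicographic product of the totally ordered space $Ft^n$ with the vector lattice $U_{n-1}$ is a vector lattice. A direct sum of vector lattices is also one. So $U_n$ is a vector lattice over $F$, and it contains $U_{n-1}$, with its previous order, as a sublattice. The union $A$ is therefore a vector lattice over $F$, with $1>0$.

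*Products.* Let $x,y>0$. If either lies in $F$, then $xy\ge0$. Otherwise let $n,m\ge1$ be least with $x\in U_n$ and $y\in U_m$.

The coefficients of $x$ at $t^n$ and at the elements of $S_n$ are nonnegative and not all zero. After multiplying $x$ by a positive scalar, we may assume that they sum to $1$. Then
$$\rho_n(x)=\Bigl(1,\ n^2\sum_{w\in J_n}\mu_ww\Bigr),\qquad\mu_w\ge0,\quad\sum_w\mu_w\le1.$$
Normalise $y$ in the same way. Since $J_n\cup J_m\subseteq J_{n+m}$, formula (5.1) gives
$$\rho_{n+m}(xy)=\Bigl(1,\ (n+m)^2\sum_{w\in J_{n+m}}\lambda_ww\Bigr),\qquad\lambda_w\ge0,\quad\sum_w\lambda_w\le\frac{n^2+m^2}{(n+m)^2}<1.$$
As $n+m\ge2$, the kernel of $\rho_{n+m}$ is $U_{n+m-1}$. Hence
$$xy\equiv\Bigl(1-\sum_w\lambda_w\Bigr)t^{n+m}+\sum_w\lambda_wb_{n+m,w}\pmod{U_{n+m-1}}.$$
The coefficient of $t^{n+m}$ is strictly positive, and the other displayed coefficients are nonnegative. So $xy>0$. ∎

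**Proof of Theorem D.** (a) Let $x\in A$ be transcendental over $F$. Choose an ideal $I$ maximal with respect to $I\cap F[x]=0$. Since $F[x]\setminus\{0\}$ is closed under multiplication, $I$ is prime.

We use Posner's theorem in the following form [8]: if a prime ring with centre $C$ satisfies a polynomial identity, then its localisation at $C\setminus\{0\}$ is finite-dimensional over the fraction field $K$ of $C$. Let $\Lambda$ be this localisation of $A/I$. In the commutative case it is simply the fraction field.

The image of $x$ in $\Lambda$ is transcendental over $F$, so $C$ is not algebraic over $F$. Choose $t\in A$ whose image is a transcendental element of $C$, and apply Proposition 5.1.

(b) If $Z$ is not algebraic over $F$, apply Proposition 5.1 with $A=\Lambda=D$. An embedding in $\mathbb R$ over $F$ gives a total order.

Conversely, if $Z$ is algebraic over $F$, then so is $D$, and Proposition 4.1 applies. For $F=\mathbb R$, Frobenius's theorem shows that this case consists of $\mathbb R$, $\mathbb C$ and $\mathbb H$. ∎

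## 6. The role of choice

**Proof of Theorem E.** The following argument uses only ZF + DC. Let $P$ be the cone of a lattice order on $\mathbb C$ or $\mathbb H$. Multiplication by a positive rational number is an order automorphism. Hence the function
$$g(r)=r^{-1}(ri)^+\qquad(r\in(0,\infty))$$
is invariant under multiplication of $r$ by $\mathbb Q_{>0}$.

Suppose that $r\mapsto(ri)^+$ is Lebesgue measurable, or Baire measurable. A measurable subset of $(0,\infty)$ invariant under the dense subgroup $\mathbb Q_{>0}$ is null or conull. Likewise, an invariant set with the Baire property is meagre or comeagre. Apply this to the preimages under $g$ of a countable base of open sets. It follows that $g$ equals a constant $z$ on a set $Y$ that is conull, or comeagre.

For $r\in Y$, both $rz=(ri)^+$ and $r(z-i)=(ri)^+-ri$ belong to $P$. Since $Y+Y=(0,\infty)$, the cone $P$ contains all positive real multiples of $z$ and of $z-i$.

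At least one of these two elements is not real. Call it $y$, and scale it to have Euclidean norm $1$. Then $P$ contains all positive real multiples of $y^n$ for every $n\ge1$.

In $\mathbb R[y]\cong\mathbb C$, these powers either form a nontrivial finite group of roots of unity or are dense in the unit circle. In both cases $0$ is a convex combination of finitely many of them. So a nonempty sum of nonzero elements of $P$ vanishes, contradicting $P\cap(-P)=\{0\}$. This proves the first assertion.

Shelah [12] proved that if ZF is consistent, then so is ZF + DC + "every set of reals has the Baire property". In that theory, neither $\mathbb C$ nor $\mathbb H$ has a lattice order. In ZFC both do, by Theorem A. ∎

## 7. What remains open

Theorem A settles the existence problem for all fields. For division rings of infinite dimension over their centres, we settle two cases in characteristic zero. Those algebraic over $\mathbb Q$ have no lattice order, by Proposition 4.1. Those with $|D|=|Z|>\aleph_0$ have an Archimedean one, by Theorem B. We do not classify the others. We also do not decide which algebraic extensions of a non-Archimedean ordered field $F$ are $\ell$-algebras over $F$.
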